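\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}
\title[Braids and signatures]{Braids and the signature inequality for plane algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Borodzik's inequalities, which compare the signatures and nullities of the
links of singular points of an algebraic curve $C\subset\CC^2$ with those of its link at infinity.
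We project $C$ onto a line and write the braid at infinity as a product of conjugates of local braids.
Then we estimate the effect of each factor by cutting a Seifert surface in two. The same argument
covers Murasugi's signature and all Tristram--Levine signatures.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-constant reduced polynomial, not necessarily irreducible, and let
\[C=\{(x,y)\in\CC^2\colon F(x,y)=0\}.\]
A small sphere centred at $z\in C$ meets $C$ in a link $L_z$, which is an unknot if $z$ is a smooth
point. A large sphere meets $C$ in the link at infinity $L_\infty$.

Borodzik \cite[Theorems 5.13 and 6.7]{Bo} showed that the topology of $C$ limits the difference
between the signature of $L_\infty$ and the sum of the signatures of the links $L_z$. Both of his
theorems are contained in the inequality
\begin{equation}\label{eq:main}
\Big|\sigma_\zeta(L_\infty)-\sum_{z}\sigma_\zeta(L_z)\Big|+\sum_{z}\big(n_\zeta(L_z)-1\big)
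\le n_\zeta(L_\infty)-\chi(C).
\end{equation}
Here $z$ runs over the singular points, $\sigma_\zeta$ and $n_\zeta$ are the Tristram--Levine
signature and nullity, and $\chi$ is the Euler characteristic. The statement is known (compare also
\cite[Section 2.5]{BN}), and our aim is a simple proof. We give it in Theorem~\ref{thm:main} and
recover the original formulations in Corollaries~\ref{cor:wu} and~\ref{cor:betti}.

There are two earlier approaches. The proof in \cite{Bo} follows the intersection of $C$ with a
growing sphere. It requires a delicate analysis of the passage through a singular point, and then a
count of handles of several types. The other approach, indicated in \cite{Bo,BN}, turns $C$ into a
cobordism of links and quotes the Murasugi--Kawauchi inequality \cite[Theorem 12.3.1]{Kaw}. The work
then lies in that theorem on surfaces in dimension four. Inequalities of this kind can be proved with
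twisted homology of the exterior of the surface, under an arithmetic restriction on $\zeta$
(see \cite{CNT,Co}). They can also be obtained from an isotropic subspace, supplied by duality on a
3-manifold joining the Seifert surfaces (see \cite{BNR}). That estimate by itself has the local
nullities on the larger side, so it is weaker than \eqref{eq:main} at the roots of the local
Alexander polynomials, which may include $\zeta=-1$.

Our idea is to use a linear projection in place of the distance function. All the links become closed
braids, and the braid at infinity is a product of conjugates of the local ones. Multiplying by a braid
on $p$ strands causes an error of at most $p-1$, and the Riemann--Hurwitz formula adds up these
errors. Smooth and singular critical points are treated alike, however degenerate they are. No Morse
theory, cobordism inequality or duality is needed. Apart from elementary topology, we use only Puiseux
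expansions and the fact that $\sigma_\zeta$ and $n_\zeta$ are link invariants.

Both ingredients have a history. Proposition~\ref{prop:braids} collects classical facts on braid
monodromy; see K\"ahler \cite{Ka}, Moishezon \cite{Mo} and Rudolph \cite{Ru}.
Lemma~\ref{lem:product} adapts an argument of Gambaudo and Ghys \cite[Proposition 5.1]{GG} for the
ordinary signature, and Feller \cite[Section 4]{Fe} observed that their error term drops when one
factor uses fewer generators. We carry the nullity along. Orevkov \cite{Or} studied real curves by
applying the Murasugi--Tristram inequality to the braids given by a projection. Our contribution is
the observation that the two ingredients together give exactly \eqref{eq:main}, and we prove both of
them in full. The results of \cite{Bo} on spheres of intermediate radius are neither used nor reproved.

\begin{convention}
All links are oriented. The links $L_z$ and $L_\infty$ are oriented as boundaries of the part of $C$
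inside the sphere. We write $c(L)$ for the number of components of $L$, and $\Sing C$ for the set of
singular points of $C$.
\end{convention}

\section{Braids related to singular points}
The braid group $B_N$ is the fundamental group of the space of $N$-element subsets of $\CC$. A loop
$\beta$ in this space, parametrized by a circle $\{|x|=r\}$, traces a link in the solid torus
$\{|x|=r\}\times\CC$, oriented by increasing $\arg x$. The radial projection $v\mapsto v/\|v\|$ embeds
this solid torus in $S^3$ in the standard way, and the image of the link is the \emph{closure}
$\widehat\beta$. It depends only on the conjugacy class of $\beta$. For $p\le N$, let
$\iota\colon B_p\to B_N$ add $N-p$ straight strands. The closure of $\beta\in B_p$ is always taken on
$p$ strands.

After a unitary change of coordinates, the top degree part of $F$ does not vanish at $(0,1)$. So we
may assume that $F$ is monic in $y$, of degree $N\ge1$. Since $F$ is reduced, the set $A$ of those
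$a\in\CC$ for which $F(a,\cdot)$ has a multiple root is finite. The finite set
\[Z=C\cap(A\times\CC)\]
contains $\Sing C$. For $z=(a,b)\in Z$, let $p_z$ be the multiplicity of $b$ as a root of $F(a,\cdot)$.

Sending $x$ to the set of roots of $F(x,\cdot)$ defines a homomorphism
$\pi_1(\CC\setminus A)\to B_N$. Let $\beta_\infty\in B_N$ be the image of a large circle. For
$z=(a,b)\in Z$, let $\beta_z\in B_{p_z}$ be the braid traced by the $p_z$ roots close to $b$ when $x$
runs over a small circle about $a$. All circles are run anticlockwise.

\begin{proposition}\label{prop:braids}
The braids just defined have the following properties.
\begin{itemize}
\item[(a)] $\beta_\infty$ is a product of conjugates of the braids $\iota(\beta_z)$, one for each $z\in Z$;
\item[(b)] $\chi(C)=N-\sum_{z\in Z}(p_z-1)$;
\item[(c)] the closure of $\beta_z$ is $L_z$, and the closure of $\beta_\infty$ is $L_\infty$.
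\end{itemize}
\end{proposition}

\begin{proof}
(a) In $\pi_1(\CC\setminus A)$ the large circle is a product of conjugates of small circles, one about
each $a\in A$. Fix $a$ and choose disjoint disks centred at the roots of $F(a,\cdot)$. While $x$ goes
round $a$, the disk corresponding to $z$ holds $p_z$ roots. Roots in different disks cannot collide, so
up to homotopy we may let them move in one disk at a time. The motion in the disk of $z$, with the
other roots at rest, is conjugate to $\iota(\beta_z)$.

(b) The projection $C\setminus Z\to\CC\setminus A$ is an $N$-sheeted covering. Hence
$\chi(C)=N(1-\#A)+\#Z$, and we have $N\cdot\#A=\sum_{z\in Z}p_z$.

(c) We deform the cylinder into the sphere by means of the functions
\[g_t(x,y)=|x|^2+t|y|^2,\qquad t\in[0,1].\]
In the local case, translate $z$ to the origin and keep only the branches of $C$ through $z$, over a
small disk $\{|x|\le\delta\}$. At infinity, consider the branches over $\{|x|\ge R\}$ with $R$ large.
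On each branch $y$ is a convergent Puiseux series in $x$. So either $y\equiv0$, or there are
$\kappa\ne0$ and $\lambda\in\mathbb{Q}$ with
\[y=\kappa x^\lambda(1+o(1)),\qquad x\frac{dy}{dx}=y\,(\lambda+o(1))\]
as $x\to0$, respectively $x\to\infty$. By a \emph{ray} we mean a maximal arc of a branch on which
$\arg x$ is constant. Along a ray
\[
\frac{dg_t}{d\log|x|}=2|x|^2+2t\re\Big(\bar y\,x\frac{dy}{dx}\Big)=2|x|^2+2t(\lambda+o(1))|y|^2 .
\]
If $y\equiv0$ or $\lambda>0$, the last term is eventually non-negative. Otherwise we are at infinity,
because $y\to0$ in the local case, and the last term is bounded. So for $\delta$ small and $R$ large
the derivative is positive, for all $t\in[0,1]$.

In the local case take a small $r<\delta$. At infinity take $r$ so large that $g_1<r^2$ on the compact
set $C\cap\{|x|\le R\}$. Then, for every $t$, each ray crosses the hypersurface $\{g_t=r^2\}$ exactly
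once, and transversally. Thus the sets $C\cap\{g_t=r^2\}$ form a smooth family of closed
$1$-manifolds, oriented by increasing $\arg x$. Since $g_t$ is homogeneous, the radial projection
embeds each $\{g_t=r^2\}$ in $S^3$. We obtain an isotopy of oriented links from the closed braid
($t=0$) to $L_z$, respectively $L_\infty$ ($t=1$).
\end{proof}

\section{Changes of signature upon a multiplication of braids}
Throughout this section we fix $\zeta\in\CC$ with $|\zeta|=1$ and $\zeta\ne1$.

\begin{definition}
Let $\Sigma$ be a connected Seifert surface of a link $L$, with Seifert matrix $V$. Let $h_\Sigma$ be
the Hermitian form on $H_1(\Sigma;\CC)$ with matrix
\[(1-\zeta)V+(1-\bar\zeta)V^T.\]
We write $\sigma_\zeta(L)$ for the signature of $h_\Sigma$ and put $n_\zeta(L)=1+\dim\ker h_\Sigma$.
\end{definition}

These numbers do not depend on $\Sigma$ (see \cite{Tr,Le} or \cite[Section 2.1]{Co}). For $\zeta=-1$
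they are Murasugi's signature and nullity \cite{Mu}.

Fix also a sign $\varepsilon=\pm1$ and put
\[f(L)=\varepsilon\sigma_\zeta(L)+n_\zeta(L)-1.\]
Let $\nu(\Sigma)$ be the largest dimension of a subspace on which $\varepsilon h_\Sigma$ is positive
semidefinite. This is the number of non-negative eigenvalues of $\varepsilon h_\Sigma$, so
\begin{equation}\label{eq:nu}
f(L)=2\nu(\Sigma)-b_1(\Sigma).
\end{equation}

\begin{example}\label{ex:unlink}
The trivial link with $N$ components bounds a flat disk with $N-1$ holes, for which $V=0$. So it has
$f=N-1$. In particular, $f$ vanishes on the unknot.
\end{example}

\begin{lemma}[compare \cite{GG,Fe}]\label{lem:product}
Let $\alpha\in B_N$ and $\beta\in B_p$ with $1\le p\le N$. If $\gamma\in B_N$ is conjugate to
$\iota(\beta)$, then
\[f(\widehat{\alpha\gamma})\ge f(\widehat\alpha)+f(\widehat\beta)-(p-1).\]
\end{lemma}

\begin{proof}
Conjugating $\alpha$ and $\gamma$ simultaneously, we may assume that $\gamma=\iota(\beta)$. Write
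$\alpha$ and $\beta$ as words in the standard generators $s_i$. By inserting pairs $s_is_i^{-1}$,
arrange that the first word involves all of $s_1,\dots,s_{N-1}$ and the second all of
$s_1,\dots,s_{p-1}$.

Let $\Sigma\subset\mathbb{R}^3$ be the usual Seifert surface of $\widehat{\alpha\gamma}$. It consists
of $N$ horizontal disks stacked on a vertical axis and, for each letter $s_i^{\pm1}$, a half-twisted
band joining the rims of the $i$-th and $(i+1)$-st disks. The bands follow one another around the axis
in the order of the letters. We may therefore assume that a plane through the axis separates the bands
of $\alpha$ from those of $\beta$.

Remove from $\Sigma$ a thin neighbourhood of this plane. On one side there remains a connected Seifert
surface $\Sigma_\alpha$ of $\widehat\alpha$. On the other side there remain a connected Seifert surface
$\Sigma_\beta$ of $\widehat\beta$ and $N-p$ half-disks without bands. So $\Sigma$ deformation retracts
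onto the union of $\Sigma_\alpha$, $\Sigma_\beta$ and $p$ arcs joining them. Hence
$H_1(\Sigma_\alpha)\oplus H_1(\Sigma_\beta)$ injects into $H_1(\Sigma)$, and
\[b_1(\Sigma)=b_1(\Sigma_\alpha)+b_1(\Sigma_\beta)+p-1.\]
Cycles on opposite sides of a plane have linking number zero, so $h_\Sigma$ restricts to the orthogonal
sum $h_{\Sigma_\alpha}\oplus h_{\Sigma_\beta}$. Therefore
\[\nu(\Sigma)\ge\nu(\Sigma_\alpha)+\nu(\Sigma_\beta),\]
and the lemma follows from \eqref{eq:nu}.
\end{proof}

\section{Application to the link at infinity}

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:main} holds for every reduced algebraic curve $C\subset\CC^2$ and every
$\zeta\neq1$ with $|\zeta|=1$.
\end{theorem}

\begin{proof}
Start from the trivial braid in $B_N$, whose closure has $f=N-1$, and multiply it successively by the
factors of $\beta_\infty$ from Proposition~\ref{prop:braids}(a). Lemma~\ref{lem:product} and
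Proposition~\ref{prop:braids}(c) give
\[f(L_\infty)\ge N-1+\sum_{z\in Z}\big(f(L_z)-(p_z-1)\big).\]
At a smooth point $f(L_z)=0$. So by Proposition~\ref{prop:braids}(b)
\begin{equation}\label{eq:f}
f(L_\infty)\ge\chi(C)-1+\sum_{z\in\Sing C}f(L_z).
\end{equation}
The two cases $\varepsilon=\pm1$ of \eqref{eq:f} together are \eqref{eq:main}.
\end{proof}

\begin{example}
For the curve $y^2=x^3(x-1)$ we have $N=2$ and $\beta_\infty=s_1^3\cdot s_1$, the factors coming from
the cusp and from the vertical tangent at $(1,0)$. Thus $\chi(C)=0$ and $L_\infty$ is the torus link
$T_{2,4}$. For $\zeta=-1$, inequality \eqref{eq:main} reads $|-3+2|+0\le1$. For $\zeta=e^{\pi i/3}$, a
root of the Alexander polynomial of the trefoil, it reads $|-1+1|+1\le 1$.
\end{example}

It remains to translate the theorem into the notation of \cite{Bo}. Put
\begin{align*}
w_\zeta(L)&=-\sigma_\zeta(L)+n_\zeta(L)-c(L),\\
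u_\zeta(L)&=-\sigma_\zeta(L)-n_\zeta(L)+c(L).
\end{align*}
Let $p_g(C)$ be the geometric genus of $C$, summed over the irreducible components. The next statement
gives \cite[Theorem 5.13]{Bo} on taking $\zeta=-1$ and using $m\ge1$.

\begin{corollary}\label{cor:wu}
Suppose that $C$ has $m$ irreducible components and $L_\infty$ has $d$ components. Then for every
$\zeta\ne1$ with $|\zeta|=1$
\begin{align*}
w_\zeta(L_\infty)&\ge\sum_{z\in\Sing C}w_\zeta(L_z)-2(p_g(C)+d-m),\\
u_\zeta(L_\infty)&\le\sum_{z\in\Sing C}u_\zeta(L_z)+2(p_g(C)+d-m).
\end{align*}
\end{corollary}

\begin{proof}
The normalization of $C$ consists of $m$ closed surfaces of total genus $p_g(C)$ with $d$ points
removed, and it has $c(L_z)$ points over $z$. Hence
\[\chi(C)=2m-2p_g(C)-d-\sum_{z\in\Sing C}(c(L_z)-1).\]
Substitute this in \eqref{eq:f} and add $1-d$ to both sides. We get
\[
f(L_\infty)+1-d\ge\sum_{z\in\Sing C}\big(f(L_z)+1-c(L_z)\big)-2(p_g(C)+d-m).
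\]
Now $f+1-c$ equals $w_\zeta$ for $\varepsilon=-1$, and $-u_\zeta$ for $\varepsilon=1$.
\end{proof}

For a link $L$, let $n_0(L)$ be the corank of $tV-V^T$ over the field $\CC(t)$. This is the index of
the first non-zero Alexander polynomial $\Delta_{\min}$ of $L$. For $|\zeta|=1$ put
\[\sigma^*_\zeta(L)=\lim_{\theta\to0^+}\sigma_{\zeta e^{i\theta}}(L).\]

\begin{remark}
In \cite{Bo} the limit is taken only at the roots of $\Delta_{\min}$, and $\sigma^*_\zeta=\sigma_\zeta$
elsewhere. The two definitions agree. Indeed, for $\zeta=e^{i\theta}$ with $0\le\theta<2\pi$, the
matrix of $h_\Sigma$ is $2\sin(\theta/2)$ times the Hermitian matrix
$i(e^{-i\theta/2}V^T-e^{i\theta/2}V)$. Away from the roots of $\Delta_{\min}$ the latter has locally
constant rank, hence locally constant signature. At $\theta=0$ its signature is $0$, as is that of the
zero form.
\end{remark}

The last statement is \cite[Theorem 6.7]{Bo}.

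\begin{corollary}\label{cor:betti}
For every $\zeta$ with $|\zeta|=1$ we have
\[
\Big|\sigma^*_\zeta(L_\infty)-\sum_{z\in\Sing C}\sigma^*_\zeta(L_z)\Big|\le b_1(C)+n_0(L_\infty).
\]
\end{corollary}

\begin{proof}
Let $|\rho|=1$ and $\rho\ne1$. Since $n_\rho(L_z)\ge1$ and $-\chi(C)\le b_1(C)-1$,
Theorem~\ref{thm:main} gives
\[
\Big|\sigma_\rho(L_\infty)-\sum_{z\in\Sing C}\sigma_\rho(L_z)\Big|\le b_1(C)+n_\rho(L_\infty)-1.
\]
As $(1-\rho)V+(1-\bar\rho)V^T=(\bar\rho-1)(\rho V-V^T)$, we have $n_\rho(L_\infty)-1=n_0(L_\infty)$ for
all but finitely many $\rho$. Put $\rho=\zeta e^{i\theta}$ and let $\theta\to0^+$.
\end{proof}

\end{document}
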